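\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\lsin}{sl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\noindent
{\bf THE LIMITS OF DETECTING HOPF-BIFURCATION VARIETIES: STABILITY IS UNDECIDABLE AT DOUBLE HOPF POINTS}
\vskip 15 pt
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract:}
We give an algorithm that turns any recursively enumerable set $W$ of integers into a one-parameter family of quadratic systems with rational coefficients, whose equilibrium is Lyapunov unstable exactly when the parameter lies in $W$. The Jacobian is constant. It has two prescribed pairs of imaginary eigenvalues, and its other eigenvalues have negative real parts. Hence the exact detection of stability boundaries, which is possible in each dimension and degree for one Hopf pair, is impossible for two. The same holds with three zero eigenvalues in place of the two pairs. Earlier undecidability theorems for this problem need at least five zero eigenvalues.

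\section{Introduction}
The operating point of a mechanical, electrical or economic model is useful only while it remains stable, so one wants to know for which parameter values stability is lost. Typically a real eigenvalue, or a Hopf pair $\pm i\omega$, crosses the imaginary axis. In models with two parameters, two Hopf curves may intersect. The intersection is called a double Hopf point.

This paper asks how far the stability boundary can be computed for systems
\begin{equation}\label{sys}
\dot{\bf x}={\bf \Phi}({\bf x},\mu),\qquad {\bf \Phi}(0,\mu)=0,
\end{equation}
where ${\bf \Phi}$ is polynomial in the state ${\bf x}$ and the parameters $\mu$, with rational coefficients. Kotsios \cite{Kot} calls this boundary the Hopf-bifurcation variety and looks for it by decomposing polynomial Lyapunov functions. As he notes, his method does not give necessary and sufficient conditions. Classical theory supplies a complete algorithm when there is one Hopf pair or one zero eigenvalue (Theorem \ref{pos}). Our main result, Theorem \ref{main}, shows that no complete algorithm exists for two Hopf pairs.

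Algebraic methods for locating Hopf points are developed in \cite{KW} and \cite{CHRW}. Arnold \cite{Arn} proved that stability has no algebraic criterion in general, and Khazin and Shnol \cite{KS} proved this for asymptotic stability with two Hopf pairs in resonance $1:3$. Such results do not exclude an algorithm. Recent finite-order tests for double Hopf points are given in \cite{Gas}. The closest work is that of Korda \cite{Kor}, who proved that Lyapunov stability is undecidable for homogeneous polynomial fields, and reached dimension five. Shevchenko, Liu and Liu \cite{SLL} obtained degree three in a large dimension, and also treated asymptotic stability. In these theorems on local stability the Jacobian is zero, so they say nothing about equilibria with few eigenvalues on the imaginary axis.

With so few critical directions, the computation has to be carried by exponentially stable variables. We drive two stable Riccati equations by a slow oscillator of period $T$. They represent one Lam\'e equation, with index $\kappa$, along two different cycles of a torus. A trace identity then shows that a linear combination of their periodic solutions has, over one period, the integral
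\[ 2e^{-T}\sin^2(\pi\kappa)\,(1+o(1)). \]
We let $\kappa$ depend on the amplitude of the oscillator and add several such terms, so that the sign of the sum tests a Diophantine equation. The sum is made the growth rate of one further variable.

The main gains over the earlier results are:
\par
1) Undecidability holds at double Hopf points, for any prescribed rational frequencies. The number of Hopf pairs is the least possible.
\par
2) The number of critical eigenvalues needed drops from five to three.
\par
3) The bifurcation set is determined exactly, for all real values of a single parameter. It can be any recursively enumerable set of integers.

The results concern Lyapunov stability, not asymptotic stability. The number of stable directions is finite but large, so the problem for polynomial fields on ${\bf R}^3$ is not settled here.

We write ${\bf Z},{\bf Q},{\bf R},{\bf C}$ for the integers and the rational, real and complex numbers. A complex state variable stands for two real ones.

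\section{Preliminaries}
This section fixes the terminology and collects the classical tools that we need.

\begin{defi}
The origin is {\bf stable} if for every $\epsilon>0$ there is $\delta>0$ such that all solutions with $|{\bf x}(0)|<\delta$ exist and satisfy $|{\bf x}(t)|<\epsilon$ for $t\ge0$. Otherwise it is {\bf unstable}. We denote by $S$ the set of parameters for which the origin of (\ref{sys}) is stable. Its topological boundary $\partial S$ is the {\bf bifurcation set}.
\end{defi}

\begin{defi}
The {\bf critical spectrum} is the list of eigenvalues of the Jacobian at the origin that lie on the imaginary axis, with multiplicities. A parameter is {\bf regular} if some eigenvalue has positive real part, or if the critical spectrum is empty, $\{0\}$, or $\{\pm i\omega\}$ with $\omega>0$.
\end{defi}
The regular parameters form an open set. It is semi-algebraic, that is, a finite Boolean combination of sets defined by polynomial inequalities.

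\begin{exa}
For $\dot x=-x+\mu y$, $\dot y=-y$, the function $x^2+y^2$ is nonincreasing along all solutions exactly when $|\mu|\le2$. Accordingly, the computation in \cite[Example 3]{Kot} returns $\mu=\pm2$. But $S={\bf R}$, so $\partial S$ is empty. The boundary of a certified region need not be a bifurcation set.
\end{exa}

\begin{theo}[Reduction principle, \cite{Carr}]\label{red}
If no eigenvalue has positive real part, the origin is stable if and only if it is stable for the flow on a local center manifold.
\end{theo}

\begin{theo}[Lyapunov, \cite{Lya}, \cite{Bib}]\label{lya}
Let all eigenvalues of $B$ have negative real parts, and let $\varphi,\psi$ be real analytic and vanish to second order at the origin.
\par
(a) Consider $\dot u=\varphi(u,v)$, $\dot v=Bv+\psi(u,v)$ with $u\in{\bf R}$, and let $v(u)$ be the local solution of $Bv+\psi=0$. The origin is stable if and only if $u\varphi(u,v(u))\le0$ for all small $u$.
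\par
(b) Consider $\dot u=i\omega u+\varphi(u,v)$, $\dot v=Bv+\psi(u,v)$ with $u\in{\bf C}$, $\omega>0$. Let $\dot u=u\,(i\omega+\sum_{k\ge1}(\ell_k+i\ell_k')|u|^{2k})$ be the formal normal form on the center manifold. The origin is stable if and only if all $\ell_k$ vanish or the first nonzero one is negative.
\end{theo}

The next statement follows by the usual Hilbert basis argument. We include it to show that the main theorem is sharp, and claim no novelty for it.

\begin{theo}\label{pos}
For each $n$ and $d$ there is an algorithm which, given a family (\ref{sys}) in ${\bf R}^n$ of degree at most $d$ in ${\bf x}$, returns semi-algebraic descriptions of the regular parameters in $S$ and in $\partial S$.
\end{theo}
{\bf Proof:} In case (b), treat $\omega$ and the coefficients of $B,\varphi,\psi$ as indeterminates. The normal form recursion divides only by nonzero multiples of $\omega$ and by the determinants $\det(B-ij\omega I)$, $j\in{\bf Z}$. So all $\ell_k$ lie in the localization of a polynomial ring over ${\bf Q}$ at $\omega$ and the elements $|\det(B-ij\omega I)|^2$. These denominators do not vanish in case (b), and the localization is Noetherian. Hence there is $K=K(n,d)$ such that $\ell_1=\dots=\ell_K=0$ forces all $\ell_k$ to vanish.

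Criterion (b) is therefore a first-order formula over the reals. So are criterion (a), the eigenvalue tests for the other regular parameters, and the existence of a linear change of coordinates leading to the forms above. Quantifier elimination \cite{BPR} gives the regular part of $S$, and then its boundary within the open set of regular parameters.
\vskip 6 pt
The integer $K$ is a constant built into this algorithm, and the proof does not compute it. In the negative result below the dimension and degree are also fixed, so no such constant can help.

\begin{theo}[Davis, Putnam, Robinson, Matiyasevich, \cite{Mat}]\label{dprm}
For every recursively enumerable $W\subset{\bf Z}$ there is $P\in{\bf Z}[k_1,\dots,k_l]$ with
\begin{equation}\label{W}
W=\{k_1\in{\bf Z}:\ P(k_1,\dots,k_l)=0\mbox{ for some }k_2,\dots,k_l\in{\bf Z}\}.
\end{equation}
\end{theo}

The lemniscatic sine is defined by $\lsin''=-2\lsin^3$, $\lsin(0)=0$, $\lsin'(0)=1$, so that $(\lsin')^2+\lsin^4=1$. Put
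\[ \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}},\qquad \Lambda=\varpi{\bf Z}[i],\qquad \delta_0=\frac{(1+i)\varpi}{2}. \]
The function $\lsin$ is meromorphic, changes sign under translation by $\varpi$ or $i\varpi$, and has simple poles exactly at $\delta_0+\Lambda$ \cite[Chapter 15]{Cox}. Let $\wp$ be the Weierstrass function of $\Lambda$. Throughout the paper,
\[ \lambda_0=1,\quad \lambda_1=\frac{1+i}{2},\quad V_0=-x^2,\quad V_1=-\frac{x^2+iy}{2},\quad H=x^4+y^2. \]

\begin{lem}\label{pot}
There is a pole $\delta_1$ of $\lsin$ such that, for $k=0,1$,
\[ V_k(\lsin\theta,\lsin'\theta)=\lambda_k^2\,\wp(\lambda_k(\theta-\delta_k)). \]
\end{lem}
{\bf Proof:} Let $u$ be the displacement from a pole. The differential equation gives $\lsin=c/u+O(u^3)$ with $c=\pm i$. Therefore
\[ V_0=u^{-2}+O(u^2),\qquad V_1=\tfrac12(1+ic)\,u^{-2}+O(u^2). \]
The poles with $c=-i$ form one coset $\delta_1+(1+i)\Lambda$, and $(1+i)\Lambda=\lambda_1^{-1}\Lambda$. So both sides of the identity have the periods $\lambda_k^{-1}\Lambda$, and their difference is entire and vanishes at $\delta_k$. By Liouville's theorem it is zero.
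\vskip 6 pt
For real $E$ and $\nu$, consider Lam\'e's equation on the punctured torus $({\bf C}\setminus\Lambda)/\Lambda$:
\begin{equation}\label{lame}
\Psi''(\xi)=(E+\nu\wp(\xi))\Psi(\xi),\qquad \nu=\kappa(\kappa+1).
\end{equation}
The next lemma is a standard use of Fricke's trace identity \cite{Gol}. A version for rectangular tori appears in \cite{CZ}.

\begin{lem}\label{fricke}
Let $\tau_1$ and $\tau_3$ be the monodromy traces of (\ref{lame}) along straight segments that avoid $\Lambda$ and have displacements $\varpi$ and $(1+i)\varpi$ respectively. If $\tau_1\ne0$, then
\[ |\tau_3|^2=\tau_1^2+\Big(\frac{2\re\tau_3}{\tau_1}\Big)^2-4+4\sin^2\pi\kappa. \]
\end{lem}
{\bf Proof:} Let $M_1,M_2\in SL_2({\bf C})$ transport $(\Psi,\Psi')$ along the segments from $\delta_0$ to $\delta_0+\varpi$ and to $\delta_0+i\varpi$. In either of the directions $1$ and $1+i$, the closed lines that miss the puncture fill a cylinder, so they are freely homotopic. The staircase $\delta_0$, $\delta_0+\varpi$, $\delta_0+(1+i)\varpi$ can be pushed onto the line $\re\xi-\im\xi=\varpi/2$ without meeting $\Lambda$. Thus $\tau_1=\tr M_1$ and $\tau_3=\tr M_1M_2$.

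The reflection $\xi\mapsto\bar\xi+i\varpi$ fixes $\delta_0$ and conjugates the equation. It gives $\overline{M_1}=M_1$ and $\overline{M_2}=M_2^{-1}$, whence $\tr M_1M_2^{-1}=\bar\tau_3$. The commutator of $M_1$ and $M_2$ is the monodromy around one pole. The local exponents there are $-\kappa$ and $\kappa+1$, so its trace is $2\cos2\pi\kappa$. With $\tau_2=\tr M_2$, the trace identities of $SL_2$ read
\[ \tau_3+\bar\tau_3=\tau_1\tau_2,\qquad 2\cos2\pi\kappa=\tau_1^2+\tau_2^2+\tau_3^2-\tau_1\tau_2\tau_3-2. \]
Eliminating $\tau_2$ proves the lemma.

\begin{lem}\label{ric}
Let $\re\lambda\ge1/2$, and let $f$ be continuous and periodic with $|f|\le\eta\le1/8$. Every solution of $\dot w=-2\lambda w-w^2+f(t)$ with $|w(0)|\le1/4$ satisfies $|w(t)|\le\max(|w(0)|,2\eta)$ for $t\ge0$. One of them, $w^*$, has all the periods of $f$ and satisfies $|w^*|\le2\eta$. It is real if $\lambda$ and $f$ are real. For all of them, $\int_0^\infty|w-w^*|\,dt\le1$.
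\end{lem}
{\bf Proof:} We have $\frac{d}{dt}|w|\le-|w|+|w|^2+\eta$, so every disc $|w|\le r$ with $2\eta\le r\le1/4$ is forward invariant. Two solutions in the largest disc satisfy $\frac{d}{dt}|w-\tilde w|\le-\frac12|w-\tilde w|$. Hence each period map is a contraction of each of these discs, and its fixed point gives $w^*$. Since all these solutions converge to one another, $w^*$ does not depend on the period chosen, and it equals its conjugate in the real case. Finally, $|w-w^*|\le\frac12e^{-t/2}$.

\section{The Algorithm}
We now convert a Diophantine equation into a family of differential equations. Three devices are borrowed. Testing integrality with sines goes back to Richardson \cite{Ric}, and Laczkovich \cite{Lac} removed the constant $\pi$ from such tests; our test differs in that it uses no nested sines. Storing an accumulated quantity in the logarithm of a state variable is done in \cite{Kor}. Step 5 is a quadratization with stabilizing terms, as in Cai and Pogudin \cite{CP}.

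\vskip 10 pt \noindent \underline{\bf THE REALIZATION ALGORITHM}
\vskip 6 pt
\noindent{\bf Input:} A polynomial $P\in{\bf Z}[k_1,\dots,k_l]$ and positive rationals $\omega_1,\omega_2$.
\vskip 4 pt
\noindent{\bf Output:} A family of quadratic systems with one real parameter $\mu$.
\vskip 4 pt
\noindent{\bf Step 1:} Put $d=\max(1,\deg P)$ and $\tilde P(k_0,\dots,k_l)=k_0^dP(k_1/k_0,\dots,k_l/k_0)$. With $X_j=s^{2^j(d+2)}$ and $U_j=X_j\sin2\pi X_j$, form
\begin{equation}\label{F}
\begin{split}
F_\mu(s)={}&1-s^{-2}\sum_{j=0}^{l+1}X_j^2\sin^2\pi X_j-(U_0^2-10)^2\\
&-\tilde P(U_0,\dots,U_l)^2-s^2(U_1-\mu U_0)^2.
\end{split}
\end{equation}
{\bf Step 2:} Expand $F_\mu$ as $\sum_{j=1}^Jg_j(s)\sin^2\pi\kappa_j(s)$, with $g_j\in{\bf Q}[s,\mu]$ and $\kappa_j\in{\bf Q}[s]$. Let $D$ bound the degrees of all $g_j,\kappa_j$ in $s$.
\vskip 4 pt
\noindent{\bf Step 3:} Choose positive integers $p,q$ with $q\omega_1=p\omega_2$. Put $m=3D+p+q$ and call the Lam\'e Subroutine$[F_\mu,m]$.
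\vskip 4 pt
\noindent{\bf Step 4:} Introduce $z_1,z_2\in{\bf C}$. Put $\rho_k=|z_k|^2$, $c_1=q+2$, $c_2=p+2$ and $R=c_2\rho_1+c_1\rho_2$. In the system returned by the subroutine, substitute
\begin{equation}\label{Pi}
x+iy=\zeta=R^{c_1+c_2}\rho_1\rho_2\,z_1^q\bar z_2^{\,p},\qquad Z=R^2(\rho_1-\rho_2).
\end{equation}
With $G$ as in (\ref{Z}), form
\begin{align*}
\Gamma&=\frac{H^m(y-2ix^3)}{\zeta}, & L_1&=\frac{2\rho_2\re\Gamma+c_2(\rho_1-\rho_2)G}{R},\\
L_2&=\frac{2\rho_1\re\Gamma-c_1(\rho_1-\rho_2)G}{R}, & L_0&=\frac{c_2\rho_1L_1+c_1\rho_2L_2}{3R}.
\end{align*}
Replace the equations for $x,y,Z$ by
\begin{equation}\label{z}
\begin{split}
\dot z_1&=\big(i\omega_1+\tfrac12L_1-L_0+\tfrac{i}{q}\im\Gamma\big)z_1,\\
\dot z_2&=\big(i\omega_2+\tfrac12L_2-L_0\big)z_2.
\end{split}
\end{equation}
{\bf Step 5:} Write the current system in real coordinates as $\dot x_i=\sum_\beta f_{i\beta}{\bf x}^\beta$, and let $d'$ be its degree in ${\bf x}$. Take a variable $v_\alpha$ for each multi-index with $1\le|\alpha|\le d'$. For $|\alpha|\ge2$, choose $j$ with $\alpha_j>0$ and put $Y_\alpha=v_{e_j}v_{\alpha-e_j}$, where $e_j$ is the $j$-th unit vector. Return
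\begin{align*}
\dot v_{e_i}&=\sum_{|\beta|=1}f_{i\beta}v_\beta+\sum_{|\beta|\ge2}f_{i\beta}Y_\beta,\\
\dot v_\alpha&=-v_\alpha+Y_\alpha+\sum_{i:\,\alpha_i>0}\alpha_iv_{\alpha-e_i}\sum_\beta f_{i\beta}v_\beta\qquad(|\alpha|\ge2).
\end{align*}

\vskip 6 pt \noindent \underline{\bf THE LAM\'E SUBROUTINE$[F,m]$}
\vskip 6 pt
\noindent{\bf Input:} A sum $F(s)=\sum_{j=1}^Jg_j(s)\sin^2\pi\kappa_j(s)$, where $g_j,\kappa_j$ are real polynomials of degree at most $D$, and an integer $m\ge3D+1$.
\vskip 4 pt
\noindent{\bf Output:} The system (\ref{osc})--(\ref{Z}) in the variables $x,y,Z,w_{j0}\in{\bf R}$ and $w_{j1}\in{\bf C}$.
\vskip 4 pt
\noindent{\bf Step 1:} Form the oscillator
\begin{equation}\label{osc}
\dot x=H^my,\qquad \dot y=-2H^mx^3.
\end{equation}
{\bf Step 2:} Put $\nu_j=\kappa_j(\kappa_j+1)$. For $j=1,\dots,J$ and $k=0,1$, append
\begin{equation}\label{w}
\dot w_{jk}=-2\lambda_kw_{jk}-w_{jk}^2+H^{2m}\nu_j(1/H)\,V_k(x,y).
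\end{equation}
{\bf Step 3:} Append
\begin{equation}\label{Z}
\dot Z=GZ,\qquad G=H^{2m}\sum_{j=1}^Jg_j(1/H)\big(\re w_{j1}-\tfrac12w_{j0}\big).
\end{equation}

\vskip 6 pt
We first check that the steps can be carried out.

\begin{theo}\label{form}
The algorithm terminates and returns a system
\begin{equation}\label{out}
\dot{\bf x}=A{\bf x}+Q_0({\bf x})+\mu Q_1({\bf x})+\mu^2Q_2({\bf x}),
\end{equation}
where the matrix $A$ and the homogeneous quadratic maps $Q_i$ have rational coefficients. The critical spectrum is $\{\pm i\omega_1,\pm i\omega_2\}$. All other eigenvalues belong to $\{-1,-2,-1\pm i\}$.
\end{theo}
{\bf Proof:} The function (\ref{F}) is a polynomial in the $\cos2\pi X_j$ and $\sin2\pi X_j$ over ${\bf Q}[s,\mu]$, and it is unchanged when all these sines change sign. The product formulas therefore express it as a ${\bf Q}[s,\mu]$-linear combination of terms $\cos2\pi\kappa$, with $\kappa$ an integer combination of the $X_j$. The identities $\cos2\pi\kappa=1-2\sin^2\pi\kappa$ and $1=\sin^2(\pi/2)$ complete Step 2.

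Since $m>2D$, the expressions $H^{2m}\nu_j(1/H)$ and $H^{2m}g_j(1/H)$ are polynomials divisible by $H^m$. So the subroutine returns a polynomial system whose only linear terms are $-2\lambda_kw_{jk}$.

After the substitution (\ref{Pi}), $H$ is divisible by $(R^{c_1+c_2}\rho_1\rho_2)^2$. As $m\ge p+q$, both $\Gamma$ and $G$ are polynomials divisible by $R^2$. Hence $L_0,L_1,L_2$ are polynomials vanishing at the origin, and the linear part of (\ref{z}) is $\dot z_k=i\omega_kz_k$. Step 5 adds a diagonal block $-I$ to the Jacobian. The parameter occurs only in the $g_j$, with degree at most two, and the output depends affinely on the $g_j$.
\vskip 6 pt
The next two theorems concern the subroutine. The first is the exact identity on which the construction rests.

\begin{theo}\label{exact}
Let $m\ge0$, and let $(x,y)$ solve (\ref{osc}) with $H=h>0$ initially. Then $H$ is constant and the solution has period $T=2\varpi h^{-m-1/4}$. Let $\nu=\kappa(\kappa+1)$ be real, and suppose that $f_k=h^{2m}\nu V_k(x,y)$ satisfies $|f_k|\le1/8$ for $k=0,1$. Let $w_k^*$ be the periodic solution given by Lemma \ref{ric} for $\lambda_k,f_k$. Define real numbers $a,b,\gamma$ by
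\[ a=\frac12\int_0^T(1+w_0^*)\,dt,\qquad b+i\gamma=\int_0^T(\lambda_1+w_1^*)\,dt. \]
Then $a,b>0$, $\ \int_0^T(\re w_1^*-\frac12w_0^*)\,dt=b-a$, and
\begin{equation}\label{key}
\sinh(b-a)\,\sinh(b+a)\,\Big(1-\frac{\cos^2\gamma}{\cosh^2a}\Big)=\sin^2\pi\kappa.
\end{equation}
\end{theo}
{\bf Proof:} Put $\epsilon=h^{m+1/4}$. The solution is $x=h^{1/4}\lsin\theta$, $y=h^{1/2}\lsin'\theta$, with $\theta=\theta_0+\epsilon t$. This gives the period. The positivity of $a,b$ and the formula for $b-a$ follow from $|w_k^*|\le1/4$ and $\re\lambda_1=1/2$.

Let $\xi_k=\lambda_k(\theta-\delta_k)$. This point moves along a line that avoids $\Lambda$, and $f_k=\nu\epsilon^2\lambda_k^2\wp(\xi_k)$ by Lemma \ref{pot}. The function $\Psi_k=\exp\int_0^t(\lambda_k+w_k^*)$ satisfies
\[ \ddot\Psi_k/\Psi_k=\dot w_k^*+(\lambda_k+w_k^*)^2=\lambda_k^2\big(1+\nu\epsilon^2\wp(\xi_k)\big). \]
Since $\dot\xi_k=\lambda_k\epsilon$, both $\Psi_0$ and $\Psi_1$, as functions of $\xi$, solve the same equation (\ref{lame}) with $E=\epsilon^{-2}$.

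The forcing $f_0$, and hence $w_0^*$, has period $T/2$. In that time $\xi_0$ advances by $\varpi$ and $\Psi_0$ is multiplied by $e^a$. In time $T$ the point $\xi_1$ advances by $(1+i)\varpi$ and $\Psi_1$ is multiplied by $e^{b+i\gamma}$. The monodromies have determinant one, so
\[ \tau_1=2\cosh a,\qquad \tau_3=2\cosh(b+i\gamma). \]
Lemma \ref{fricke}, divided by four, becomes
\[ \sinh^2b+\cos^2\gamma=\sinh^2a+\frac{\cosh^2b\,\cos^2\gamma}{\cosh^2a}+\sin^2\pi\kappa. \]
Both $\sinh^2b-\sinh^2a$ and $\cosh^2b-\cosh^2a$ equal $\sinh(b-a)\sinh(b+a)$. This gives (\ref{key}).

\begin{theo}\label{sub}
The origin of (\ref{osc})--(\ref{Z}) is unstable if $\limsup_{s\to\infty}F(s)>0$, and stable if $\limsup_{s\to\infty}F(s)<0$.
\end{theo}
{\bf Proof:} All constants below depend only on the input of the subroutine. On a small level $H=h>0$, the forcing terms in (\ref{w}) are $O(h^{2m-2D+1/2})$. By Lemma \ref{ric} the periodic solutions $w_{jk}^*$ obey the same bound, so
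\begin{equation}\label{small}
\int_0^T|w_{jk}^*|\,dt=O(h^{m-2D})=O(h^{D+1}).
\end{equation}
Apply Theorem \ref{exact} with $\kappa=\kappa_j(1/h)$. By (\ref{small}), the resulting numbers $a_j$ and $b_j$ are both $T/2+O(h^{D+1})$. Since $e^{-T}$ is smaller than every power of $h$, (\ref{key}) gives
\[ b_j-a_j=2e^{-T}\big(\sin^2\pi\kappa_j(1/h)+O(h^{D+1})\big). \]
Let $G^*(t)$ be $G$ evaluated on the periodic solutions. As $g_j(1/h)=O(h^{-D})$, we obtain
\begin{equation}\label{I}
I(h):=\int_0^TG^*\,dt=2h^{2m}e^{-T}\big(F(1/h)+O(h)\big).
\end{equation}

Suppose that $\limsup F>0$. Then $I(h)>0$ along a sequence $h\to0$. Start $x,y,w_{jk}$ on the periodic solution of such a level, and take $Z(0)=h$. These initial points tend to the origin, while for each of them $Z(nT)=he^{nI(h)}\to\infty$ as $n\to\infty$. The origin is unstable.

Suppose that $\limsup F<0$. Then $I(h)<0$ for all small $h>0$. Take any small initial point with $H=h>0$. The variables $x,y$ stay on this level, and the $w_{jk}$ stay small by Lemma \ref{ric}. Complete periods contribute negatively to the integral of $G^*$, so for all $t\ge0$,
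\[ \int_0^tG\le\int_0^T|G^*|+\int_0^\infty|G-G^*|\le C. \]
By (\ref{small}) and Lemma \ref{ric}, $C$ does not depend on the initial point. Hence $|Z(t)|\le e^C|Z(0)|$. If $h=0$, then $x=y=0$, $Z$ is constant and the $|w_{jk}|$ do not increase. The origin is stable.

\begin{theo}\label{pres}
Neither Step 4 nor Step 5 changes whether the origin is stable.
\end{theo}
{\bf Proof:} Put $r_k=R^2\rho_k$. Then (\ref{Pi}) gives
\[ |\zeta|^2=r_1^{c_1}r_2^{c_2},\qquad Z=r_1-r_2,\qquad \arg\zeta=q\arg z_1-p\arg z_2. \]
Along (\ref{z}) we have $\dot\rho_k=(L_k-2L_0)\rho_k$. It follows that $\dot R=L_0R$ and $\dot r_k=L_kr_k$. The definitions of $L_1$ and $L_2$ give
\[ c_1L_1+c_2L_2=2\re\Gamma,\qquad \rho_1L_1-\rho_2L_2=(\rho_1-\rho_2)G. \]
Moreover, $\arg\zeta$ has derivative $q\omega_1-p\omega_2+\im\Gamma=\im\Gamma$. Therefore $\dot\zeta=\Gamma\zeta$ and $\dot Z=GZ$ where $z_1z_2\ne0$, and everywhere by continuity. These are equations (\ref{osc}) and (\ref{Z}). So the map (\ref{Pi}), extended by the identity on the $w_{jk}$, sends solutions to solutions.

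Since $R^3=c_2r_1+c_1r_2$, the map $(\rho_1,\rho_2)\mapsto(r_1,r_2)$ is a homeomorphism of the closed quadrant. Every pair $(|\zeta|,Z)$ comes from exactly one point $(r_1,r_2)$ of this quadrant, and
\[ \max(r_1,r_2)\le|\zeta|^{2/(c_1+c_2)}+|Z|. \]
Thus (\ref{Pi}) maps ${\bf C}^2$ properly onto ${\bf R}^3$, and $(z_1,z_2)\to0$ if and only if $(x,y,Z)\to0$. Every solution of the old system is then the image of a solution of the new one with the same interval of existence, and stability is equivalent for the two systems.

For Step 5, the embedding ${\bf x}\mapsto({\bf x}^\alpha)_\alpha$ sends solutions to solutions, because $Y_\alpha=v_\alpha$ on its image. The added eigenvalues all equal $-1$. So the embedding takes a center manifold of the old system to a center manifold of the new one, and Theorem \ref{red} applies.
\vskip 6 pt
It remains to find the sign of $\limsup F_\mu$.

\begin{theo}\label{arith}
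Let $W$ be given by (\ref{W}) and let $\mu\in{\bf R}$. If $\mu\in W$, then $\limsup_{s\to\infty}F_\mu(s)>0$. If $\mu\notin W$, then $F_\mu(s)<-1$ for all large $s$.
\end{theo}
{\bf Proof:} Suppose that $s$ is large and that
\begin{equation}\label{near}
X_j=N_j+\epsilon_j,\qquad N_j\in{\bf Z},\qquad |\epsilon_j|\le s/X_j\qquad(0\le j\le l+1).
\end{equation}
Because $X_{j+1}=X_j^2$, the integers $k_j=N_{j+1}-N_j^2$, $0\le j\le l$, satisfy
\[ k_j=2X_j\epsilon_j-\epsilon_j^2-\epsilon_{j+1}. \]
Also $U_j=2\pi X_j\epsilon_j+O(X_j|\epsilon_j|^3)$. As $X_j\ge s^{d+2}$, we get $k_j=O(s)$ and $U_j=\pi k_j+O(s^{-2d-1})$. Consequently
\begin{equation}\label{app}
\begin{gathered}
U_0^2=\pi^2k_0^2+o(1),\qquad \tilde P(U)=\pi^d\tilde P(k)+o(1),\\
s(U_1-\mu U_0)=\pi s(k_1-\mu k_0)+o(1).
\end{gathered}
\end{equation}

Assume that $F_\mu(s)\ge-1$ for arbitrarily large $s$. At these points each term subtracted in (\ref{F}) is at most $2$. Take for $N_j$ the integer nearest to $X_j$. Then $|\sin\pi X_j|\ge2|\epsilon_j|$, and (\ref{near}) follows. For large $s$, (\ref{app}) forces
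\[ k_0=\pm1,\qquad \tilde P(k)=0,\qquad |k_0k_1-\mu|=O(1/s). \]
Thus $\mu$ is an integer, eventually equal to $k_0k_1$, and $P(k_0k_1,\dots,k_0k_l)=0$. So $\mu\in W$.

Conversely, let $P(k_1,\dots,k_l)=0$ in integers, with $k_1=\mu$, and put $k_0=1$. For a large integer $N_0$ define $N_{j+1}=N_j^2+k_j$, and choose $s>0$ with $X_{l+1}=N_{l+1}$. The numbers $\epsilon_j=X_j-N_j$ satisfy $\epsilon_{l+1}=0$ and
\[ (X_j+N_j)\,\epsilon_j=k_j+\epsilon_{j+1}. \]
Downward induction gives $\epsilon_j=O(1/X_j)$. Hence (\ref{near}) holds, and the first term subtracted in (\ref{F}) is $O(s^{-2})$. As $N_0\to\infty$ we have $s\to\infty$, and (\ref{app}) gives $F_\mu(s)\to1-(\pi^2-10)^2>0$.
\vskip 6 pt
We can now state the main result.

\begin{theo}\label{main}
Let $W\subset{\bf Z}$ be recursively enumerable, let $\omega_1,\omega_2$ be positive rationals, and let $\Sigma$ be one of the lists
\[ \{\pm i\omega_1,\pm i\omega_2\},\qquad \{0,0,0\},\qquad \{0,0,\pm i\omega_1\}. \]
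There is a family of quadratic systems (\ref{out}) with rational coefficients such that:
\par
(a) the critical spectrum of $A$ is $\Sigma$, and all its other eigenvalues have real part at most $-1$;
\par
(b) for every real $\mu$, the origin is unstable if and only if $\mu\in W$.
\par\noindent
In particular, the bifurcation set of the family is $W$.
\end{theo}
{\bf Proof:} Take $P$ from Theorem \ref{dprm}. For the first list, run the algorithm. Theorem \ref{form} gives (a), and Theorems \ref{sub}, \ref{pres} and \ref{arith} give (b). For the second list, omit Step 4. For the third, omit Step 4 and let $Z$ be complex with $\dot Z=(i\omega_1+G)Z$, so that $|Z|$ obeys (\ref{Z}). Finally, $W$ is closed and has empty interior, so the boundary of $S={\bf R}\setminus W$ is $W$.

\begin{cor}
For each $\Sigma$ as above there is a single family (\ref{out}) satisfying (a) with the following properties. No algorithm decides, given $\mu\in{\bf Z}$, whether the origin is stable, or whether $\mu$ is in the bifurcation set. Infinitely many integers $\mu$ are stable, but any algorithm that issues only correct certificates of stability certifies finitely many of them.
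\end{cor}
{\bf Proof:} Take for $W$ a simple set in the sense of Post \cite{Post}, transferred to ${\bf Z}$ by a computable bijection. It is recursively enumerable, and its complement is infinite but has no infinite recursively enumerable subset. In particular $W$ is not decidable. The integers certified by an algorithm form a recursively enumerable subset of ${\bf Z}\setminus W$, which must be finite.

\begin{rem}
The corollary applies to the method of \cite{Kot} with Lyapunov functions of unbounded degree, to sum of squares certificates, and to every other class of certificates that a machine can check. In our families the quantity (\ref{I}) that decides stability is smaller than every power of the amplitude, so no expansion in powers of the amplitude detects it.
\end{rem}

\section{Examples}
Two explicit families show the mechanism without any Diophantine equation.
\vskip 6 pt
\noindent
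{\bf Example 1.} Consider the cubic system in ${\bf R}^6$
\begin{align*}
\dot x&=y, & \dot w_0&=-2w_0-w_0^2-\mu x^2,\\
\dot y&=-2x^3, & \dot w_1&=-(1+i)w_1-w_1^2-\tfrac12\mu(x^2+iy),\\
\dot Z&=(\re w_1-\tfrac12w_0)Z, &&
\end{align*}
in which only $w_1$ is complex. Its critical spectrum is $\{0,0,0\}$. On small levels Theorem \ref{exact} applies with $m=0$ and $\nu=\mu$. By (\ref{key}), the increase of $\log|Z|$ over one period of the periodic solution has the sign of $\sin^2\pi\kappa$, where $\kappa(\kappa+1)=\mu$.

If $\mu<-1/4$, then $\kappa=-1/2+i\sigma$ with $\sigma$ real, and $\sin^2\pi\kappa=\cosh^2\pi\sigma>0$. If $\mu\ge-1/4$, then $\kappa$ is real. So the origin is unstable unless $\kappa$ is an integer. For integer $\kappa$ the increase is exactly zero. Since $\int_0^T|w_k^*|\,dt=O(h^{1/4})$, the argument of Theorem \ref{sub} then gives $|Z(t)|\le e^C|Z(0)|$. On the level $h=0$ this bound follows from Lemma \ref{ric} with $f=0$. Therefore
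\[ S=\partial S=\{n(n+1):\ n=0,1,2,\dots\}=\{0,2,6,12,20,\dots\}. \]
This bifurcation set is not semi-algebraic, so it is not a variety.
\vskip 6 pt
\noindent
{\bf Example 2.} Apply Steps 3--5, with $D=4$, to
\[ F_\mu(s)=\sin^2(\pi/2)-s^4\sin^2\pi s-s^4\sin^2\pi\mu s. \]
The result is a family of quadratic systems, polynomial in $\mu$, with a constant Jacobian and critical spectrum $\{\pm i\omega_1,\pm i\omega_2\}$.

If $\mu$ is rational, then $F_\mu(s)=1$ at every multiple of its denominator, and the origin is unstable. Let $\mu$ be a quadratic irrational. If $F_\mu(s)\ge-1$ for a large $s$, then $s$ and $\mu s$ lie within $O(s^{-2})$ of integers $N$ and $N'$. This gives $|\mu N-N'|=O(N^{-2})$, which contradicts Liouville's bound $|\mu N-N'|\ge c/N$. So the origin is stable. Both $S$ and its complement are dense, and every real number belongs to the bifurcation set.

\section{Concluding Remarks}
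In each dimension and degree, the stability boundary of a polynomial family can be computed wherever the critical spectrum is one zero eigenvalue or one Hopf pair. We have shown that with two Hopf pairs, or with three zero eigenvalues, it can be any recursively enumerable set of integers.

Appending decoupled equations $\dot u=0$ or $\dot u=i\omega u$ does not affect stability. Theorems \ref{pos} and \ref{main} therefore settle the existence of a stability algorithm for every critical spectrum with rational frequencies, except $\{0,0\}$ and $\{0,\pm i\omega\}$. We leave open these two cases, the case of two incommensurable frequencies, and the corresponding questions for asymptotic stability.

\begin{thebibliography}{99}
\bibitem{Arn} V. I. Arnold, Algebraic unsolvability of the problem of Lyapunov stability and the problem of topological classification of singular points of an analytic system of differential equations, {\it Funct. Anal. Appl.} 4 (1970), 173--180.
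\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, {\it Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{Bib} Yu. N. Bibikov, {\it Local Theory of Nonlinear Analytic Ordinary Differential Equations}, Lecture Notes in Math. 702, Springer, 1979.
\bibitem{CP} Y. Cai and G. Pogudin, Dissipative quadratizations of polynomial ODE systems, {\it Proc. TACAS 2024}, Springer, 2024.
\bibitem{Carr} J. Carr, {\it Applications of Centre Manifold Theory}, Springer, 1981.
\bibitem{CHRW} C. Chen, B. Huang, V. Romanovski and L. Wang, Elimination methods for computing invariant algebraic surfaces and Hopf bifurcations, arXiv:2611.32912.
\bibitem{CZ} Z. Chen and S. Zhang, Exact counting of spherical metrics with one conical singularity on rectangular tori, arXiv:2608.30174.
\bibitem{Cox} D. A. Cox, {\it Galois Theory}, 2nd ed., Wiley, 2012.
\bibitem{Gas} M. V. Gasanov, Converse Lyapunov theorems for planar singularities and two oscillatory modes, arXiv:2612.28914.
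\bibitem{Gol} W. M. Goldman, Trace coordinates on Fricke spaces of some simple hyperbolic surfaces, {\it Handbook of Teichm\"uller Theory II}, EMS, 2009.
\bibitem{KS} L. G. Khazin and E. E. Shnol, {\it Stability of Critical Equilibrium States}, Manchester University Press, 1991.
\bibitem{Kor} M. Korda, Lyapunov stability of polynomial vector fields is undecidable, arXiv:2609.22058, with supplementary material.
\bibitem{Kot} S. Kotsios, An algorithm for detecting Hopf-bifurcation varieties of nonlinear polynomial systems, arXiv:0807.4409.
\bibitem{KW} N. Kruff and S. Walcher, Coordinate-independent criteria for Hopf bifurcations, arXiv:1708.06545.
\bibitem{Lac} M. Laczkovich, The removal of $\pi$ from some undecidable problems involving elementary functions, {\it Proc. Amer. Math. Soc.} 131 (2003), 2235--2240.
\bibitem{Lya} A. M. Lyapunov, {\it The General Problem of the Stability of Motion} (1892), English translation, Taylor \& Francis, 1992.
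\bibitem{Mat} Yu. V. Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{Post} E. L. Post, Recursively enumerable sets of positive integers and their decision problems, {\it Bull. Amer. Math. Soc.} 50 (1944), 284--316.
\bibitem{Ric} D. Richardson, Some undecidable problems involving elementary functions of a real variable, {\it J. Symbolic Logic} 33 (1968), 514--520.
\bibitem{SLL} I. O. Shevchenko, J. Liu and X. Liu, Global asymptotic stability of homogeneous polynomial vector fields is undecidable, arXiv:2610.12434.
\end{thebibliography}

\end{document}
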